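# The multifractal spectrum of perceptrons with biased patterns beyond its maximum

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the part with negative slope of the multifractal spectrum of a spherical perceptron with biased Gaussian inputs and prescribed output bias. For every load below the storage capacity we prove that the average number of cells smaller than the storage cell is given by the replica symmetric saddle point at negative $q$. The typical number agrees with the average just beyond the maximum at every load, and for all such cell sizes when the load is close to the capacity. In the latter case the spectrum is not concave but ends in a plateau, which explains why the Legendre transformation fails.

## I. Introduction

A set of input patterns cuts the coupling space of a perceptron into cells, one for each output sequence. The number and the sizes of these cells govern storage and generalization [1,2]. The distribution of sizes is described by a multifractal spectrum $f(\alpha)$, usually obtained from the $q$-th moments of the sizes by a Legendre transformation [3–5]. Berg and Engel [6] calculated it with replicas for biased inputs and outputs.

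These results stop at the maximum of $f$. Weigt and Engel [5] found that the moments diverge for $q<0$ and concluded that the spectrum is not defined where its slope would be negative. In [6] these parts are omitted for lack of an interpretation. Rigorous work has treated the capacity [7] and the volume for a typical output sequence [8], and recently general potentials [9] and rare couplings within a typical cell [10]. We know of no result on the exponentially rare cells that are smaller than the typical one.

Here we count these cells directly, without replicas. We first show that a convex optimization problem gives the sizes of all cells simultaneously. This step uses an inequality of Nakamura and Tsuji [11], inspired by Milman [12], and an adaptation of Subag's multi-sample idea [13]. The average number of small cells is then bounded from above by Gordon's inequality [14], in the exponential form introduced by Stojnic [15]. It is bounded from below by a Kac–Rice type count, whose second moment gives the typical number.

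## II. The cell spectrum and its saddle point equations

The perceptron has $N$ couplings and receives $p=\gamma N$ patterns. Their components are independent Gaussians with mean $m$ and variance $1-m^2$, where $0<|m|<1$. After rescaling, the pattern matrix is
$$\Xi=G+\theta\,\mathbf 1\mathbf e^T .$$
Here $G$ has independent centred entries of variance $1/N$, $\mathbf e$ is a unit vector, and $\theta=m/\sqrt{1-m^2}$. The cell $C(\boldsymbol\sigma)$ is the cone on which $\sigma_\mu(\Xi\mathbf J)_\mu>0$ for all $\mu$. Its size $P(\boldsymbol\sigma)=e^{-N\alpha(\boldsymbol\sigma)}$ is its standard Gaussian measure. We use natural logarithms.

We count only sequences containing fractions $\pi_\pm=(1\pm m')/2$ of outputs $\pm1$, with $|m'|<1$. Their number has exponent $f_{tot}=-\gamma\sum_\sigma\pi_\sigma\ln\pi_\sigma$. Let $\mathcal N$ be the number of them with $|\alpha(\boldsymbol\sigma)-\alpha|\le\epsilon$. The *average spectrum* $f_{av}(\alpha)$ is the limit of $N^{-1}\ln\mathbb E\mathcal N$ as $N\to\infty$ and then $\epsilon\to0$. The *typical spectrum* $f(\alpha)$ is the corresponding limit in probability of $N^{-1}\ln\mathcal N$.

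Let $z$ be a standard Gaussian, $H(x)=\mathbb P(z>x)$, $\phi=-\ln H$ and $\mathcal E=\phi'$. To $\sigma=\pm1$ and real $x$ we associate
$$\lambda=\sigma\mathcal E(x),\quad h=\lambda-\sigma x,\quad \eta=\lambda h=\mathcal E'(x),\quad u(h)=\tfrac12\lambda^2-\phi(x),\quad w(\lambda)=u(h)-\eta .$$
The function $\eta$ increases from 0 to 1 with $x$ [16]. Both $u$ and $w$ are even and non-positive, and differ from $-\ln(1+|\lambda|)$ by bounded amounts. Differentiation gives $u'=\lambda$ and $w'=-h$, and $w(0)=0$. On the positive axis $u$ is therefore concave and $w$ convex, with
$$u(h)=\min_{\lambda\ge0}[\lambda h+w(\lambda)],\qquad \phi(x)=\max_{\lambda\ge0}[\lambda x-\tfrac12\lambda^2-w(\lambda)].\tag{1}$$

The order parameters are the overlap $Q$ within a cell, a threshold $b$, and $n=-q\ge0$. We set
$$a^2=\frac{Q}{1-Q},\qquad L^2=\frac{a^2}{1-na^2},\qquad \omega=nL^2=\frac{L^2}{a^2}-1,$$
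and require $na^2<1$. With $\psi_\sigma=\mathbb E\,H(\sigma(az-b))^{-n}$, define
$$\Phi(a,n,b)=\gamma\sum_\sigma\pi_\sigma\ln\psi_\sigma+\tfrac12\ln(1-na^2)+\tfrac n2\ln(1+a^2).\tag{2}$$
Then $f_{tot}+\Phi$ is the replica symmetric expression of [6], with the multiplier for the output bias eliminated.

Let $\langle\cdot\rangle$ be the following average. Draw $\sigma$ with probability $\pi_\sigma$, draw $y$ with density proportional to $e^{-y^2/2a^2}H(\sigma(y-b))^{-n}$, and put $x=\sigma(y-b)$. Since $\phi=x^2/2+\ln\mathcal E+\text{const}$, the density of $x$ given $\sigma$ is proportional to
$$\mathcal E(x)^n\,e^{-(x+\sigma\beta)^2/2L^2},\qquad\beta=(1+\omega)b.\tag{3}$$
Thus *for one of the two outputs, $x$ is stochastically larger than $Lz+|\beta|$*. We call this the domination property.

The saddle point equations are
$$\langle\lambda\rangle=0,\qquad \bar Q:=\gamma\langle\eta\rangle=Q,\qquad A:=\tfrac12\ln(1+a^2)-\gamma\langle u\rangle=\alpha .\tag{4}$$
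If the first one holds, integration by parts in $y$ gives
$$\gamma\langle\lambda^2\rangle=L^2\bar Q/Q,\qquad\gamma\langle y\lambda\rangle=(1+n)L^2\bar Q.\tag{5}$$
The *value* of a solution of (4) is $F=f_{tot}+\Phi-n\alpha$. By (5) it can be written as
$$F=f_{tot}+\gamma\sum_\sigma\pi_\sigma\ln\psi_\sigma-n\gamma\langle\phi\rangle+\tfrac12[\omega-\ln(1+\omega)].\tag{6}$$

Gardner's capacity [2] is given by $1/\gamma_c=\min_t\sum_\sigma\pi_\sigma\mathbb E(z-\sigma t)_+^2$, and we assume $\gamma<\gamma_c$. The function $\min_b\partial_n\Phi|_{n=0}$ increases for small $a$ and equals $\frac12a^2(\gamma/\gamma_c-1)+O(\ln a)$ for large $a$. Its maximum $\alpha_0$ is therefore attained at a solution of (4) with $n=0$ and $F=f_{tot}$. This is the storage cell.

**Theorem 1.** *For every $\alpha>\alpha_0$, equations (4) have a solution with $n>0$, and $f_{av}(\alpha)$ is the largest value of such a solution. The function $f_{av}$ is continuous and strictly decreasing, and tends to $f_{tot}$ as $\alpha\downarrow\alpha_0$.*

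For the typical spectrum, put $\mathcal R(s)=\langle[\mathcal E(x+\sigma s)/\mathcal E(x)]^n\rangle$. We call a solution *regular* if $F\ge0$ and, for all real $s$ and $k=\sqrt{1+s^2}$,
$$\gamma\langle\ln\mathcal R(s\lambda)\rangle\le n\big[\gamma\langle w(\lambda)-w(k\lambda)\rangle-Q\ln\min(k,1+\omega)\big].\tag{7}$$

**Theorem 2.** *If a solution of largest value is regular, then $f(\alpha)=f_{av}(\alpha)$. This is the case*

*(a) for all $m'$ and $\gamma<\gamma_c$, on an interval to the right of $\alpha_0$;*

*(b) for all $m'$ and all $\alpha>\alpha_0$, if $\gamma_*<\gamma<\gamma_c$ with some $\gamma_*(m')<\gamma_c$, and then $f(\infty)>0$;*

*(c) for $m'=0$, $1<\gamma<2$ and all large $\alpha$, and then $f(\infty)=\gamma\ln\gamma-(\gamma-1)\ln(\gamma-1)$.*

Throughout, $c$ and $C$ denote positive constants independent of $N$.

## III. Calculation of the cell sizes

We need bounds on determinants that hold for all cells at once.

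**Lemma 1.** *Fix $\epsilon>0$ and write $D=\mathrm{diag}(\eta_\mu/(1-\eta_\mu))$. With probability $1-e^{-cN^2}$, for all $\eta_\mu\in[0,1)$ and $\kappa\in(0,1]$,*
$$\det(\kappa+\Xi^TD\,\Xi)\prod_\mu(1-\eta_\mu)\le e^{N(\kappa-1+\epsilon)} .$$
*For fixed $\kappa<1$ and $G$ in place of $\Xi$, the left side is also at least $e^{N(\kappa-1-\epsilon)}$ whenever $N^{-1}\sum\eta_\mu$ is close enough to $1-\kappa$.*

*Proof.* By the Cauchy–Binet formula, the left side is the mean of $\kappa^{N-|S|}\det\Xi_S\Xi_S^T$ over a random set $S$ of rows that contains each $\mu$ independently with probability $\eta_\mu$.

For $|S|=i\le N$, $\det G_SG_S^T$ is a product of independent variables $\chi^2_d/N$ with $N-i<d\le N$. Its mean is $d_i=N!/[(N-i)!N^i]$. For integer $t$ we have $\mathbb E(\chi_d^2/d)^{\pm t}\le(1\pm2t/d)^{\pm t}$, provided $2t<d$ for the lower sign. Apply Markov's inequality with $t$ a small multiple of $N$, and a union bound over $S$. Outside probability $e^{-cN^2}$, all these determinants are at most $e^{\epsilon N/2}d_i$, and those with $i\le(1-\kappa/2)N$ are at least $e^{-\epsilon N/2}d_i$.

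A rotation of the rows of $\Xi_S$ moves their mean into a single row, which contributes at most its squared length. The upper bound therefore extends to $\Xi_S$. Finally,
$$\kappa^{N-i}d_i=\frac{N!}{N^N}\frac{(\kappa N)^{N-i}}{(N-i)!}\le e^{N(\kappa-1)+o(N)},$$
with equality for $i/N\to1-\kappa$. The lower bound follows because $|S|$ concentrates at $\sum\eta_\mu$. ∎

We now define the TAP approximation to $\alpha(\boldsymbol\sigma)$,
$$T(\boldsymbol\sigma)=\min_{\mathbf J\in C(\boldsymbol\sigma)}\Big[\tfrac12\ln(1+\mathbf J^2/N)-\frac1N\sum_\mu u((\Xi\mathbf J)_\mu)\Big],$$
with $T=\infty$ for an empty cell. At the minimum, put $\mathbf h=\Xi\mathbf J$, $\lambda_\mu=u'(h_\mu)$ and $\kappa=1/(1+\mathbf J^2/N)$. Then
$$\Xi^T\boldsymbol\lambda=\kappa\mathbf J,\qquad\sum_\mu\eta_\mu=\kappa\mathbf J^2=N(1-\kappa).\tag{8}$$

**Lemma 2.** *For all $C_0,\epsilon>0$ and large $N$, with probability $1-e^{-C_0N}$ every $\boldsymbol\sigma$ satisfies*
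$$\min(T(\boldsymbol\sigma),C_0)-\epsilon\le\alpha(\boldsymbol\sigma)\le T(\boldsymbol\sigma)+\epsilon .$$

*Proof of the right inequality.* We use the following case of [11, Theorem 2.4]. Let $B_\mu$ be linear forms and $M$ any symmetric matrix. Let $g_\mu\ge0$ have barycentre zero, with $g_\mu(X)e^{X^2/2}$ log-concave. Then
$$\int e^{\mathbf J'\cdot M\mathbf J'}\prod_\mu g_\mu(B_\mu\mathbf J')\,d\mathbf J'\Big/\prod_\mu\int g_\mu$$
is at least its infimum over the Gaussians $g_\mu=e^{-A_\mu X^2/2}$ with $A_\mu\ge1$.

Take $B_\mu=\sigma_\mu\Xi_\mu$, $M=(\Xi^T\Xi-\kappa)/2$, and
$$g_\mu(X)=1_{X>-|h_\mu|}\,e^{-|\lambda_\mu|X-X^2/2}.$$
This function has barycentre zero and integral $\sqrt{2\pi}\,e^{u(h_\mu)}$. Since the cell is a cone, $P(\boldsymbol\sigma)$ is also its Gaussian measure with variance $1/\kappa$. Shift the integration variable by $\mathbf J$, use (8), and write $A_\mu=1/(1-\eta'_\mu)$. This gives
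$$P(\boldsymbol\sigma)\ge\kappa^{N/2}e^{-\kappa\mathbf J^2/2+\sum u(h_\mu)}\inf_{\eta'}\Big[\det(\kappa+\Xi^TD'\Xi)\prod(1-\eta'_\mu)\Big]^{-1/2}.$$
By Lemma 1 and (8), the right side is at least $e^{-N(T+\epsilon)}$.

*Proof of the left inequality.* Let $\alpha(\boldsymbol\sigma)\le C_0$, and condition a standard Gaussian vector on the cell. Its squared length is still $\chi^2_N$, and its covariance is at most the identity [17]. Let $NQ$ be the squared length of its mean. The Gaussian has maximal entropy at given total variance, so $P\le(1-Q)^{N/2}$ and $1-Q\ge e^{-2C_0}$.

The scalar product of two independent copies has variance at most $3N$. With probability at least $1/2$, $\nu$ copies therefore lie in the set $\mathcal T$ of tuples whose overlap matrix is within $\delta$ of $\Gamma=(1-Q)I+Q\mathbf 1\mathbf 1^T$. Here $Q$ may be taken from a finite grid. For $\delta$ small in terms of $\nu$ and $C_0$, two bounds hold:

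- The Gaussian measure of $\mathcal T$ is at most $(e\det\Gamma)^{N/2}$, and $\det\Gamma\le\nu(1-Q)^{\nu-1}$.
- For a tuple in $\mathcal T$, the density of the $\nu$ fields of one pattern is at most twice the Gaussian density with the same mean and covariance $(1+1/\nu)\Gamma$.

Let $\bar{\mathbf J}$ be the centroid of the tuple divided by $\sqrt v$, where $v=(1+1/\nu)(1-Q)$. Let $Y$ be the Gaussian integral over $\mathcal T$ of
$$\prod_\mu 1[\text{the }\nu\text{ outputs for pattern }\mu\text{ agree}]\;e^{-(\nu-1)u((\Xi\bar{\mathbf J})_\mu)} .$$

Under the comparison density, the fields divided by $\sqrt v$ are $h+d_i+z_i-\bar z$. Here $h=(\Xi\bar{\mathbf J})_\mu$, the constants $d_i$ sum to zero, and the standard Gaussians $z_i$, with mean $\bar z$, are independent of $h$. Condition on $h$, say $h>0$, and put $\lambda=u'(h)$ and $\tau=1/[\nu(1+\lambda)]$. Since $\bar z$ is independent of the differences $z_i-\bar z$, and $H$ is log-concave,
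$$\mathbb P(\text{agree})\,\mathbb P(0\le\bar z\le\tau)\le e^{\nu\lambda\tau}\prod_i\mathbb E\big[1_{h+d_i+z_i>0}\,e^{-\lambda z_i}\big]\le e^{1+\nu u(h)} .$$
As $(1+\lambda)e^{u}$ is bounded, $\mathbb P(\text{agree})\le C\sqrt\nu\,e^{(\nu-1)u(h)}$. Hence $\mathbb EY\le(C\nu)^{CN}(1-Q)^{(\nu-1)N/2}$.

On the other hand, a tuple in the cell has $\bar{\mathbf J}$ in the cell, and $1+\bar{\mathbf J}^2/N\le(1+2/\nu)/(1-Q)$. The definition of $T$ then gives
$$Y\ge\tfrac12P^\nu e^{(\nu-1)NT-N}(1-Q)^{(\nu-1)N/2}.$$
Markov's inequality for $Y$ yields $(\nu-1)T\le\nu\alpha(\boldsymbol\sigma)+O(\ln\nu)$ for all these cells simultaneously. It remains to take $\nu$ large. ∎

A small cell can be recognized from a dual vector. For $\mathbf v$ with all $\sigma_\mu v_\mu\ge0$, (1) gives
$$T(\boldsymbol\sigma)\ge\mathcal D(\mathbf v):=W(\mathbf v)-\frac{|\Xi^T\mathbf v|}{\sqrt N},\qquad W(\mathbf v)=\inf_{a>0}\Big[\tfrac12\ln(1+a^2)-\frac1N\sum_\mu w(v_\mu/a)\Big].\tag{9}$$
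The bracket is strictly convex in $\ln a$, because $\eta$ increases with $|\lambda|$. By (8), equality holds in (9) for $\mathbf v=\boldsymbol\lambda|\mathbf J|/\sqrt N$, and this vector satisfies $|\Xi^T\mathbf v|\le\sqrt N$.

## IV. Calculation of the average spectrum

### A. Upper bound

Let $\alpha$ range over a compact subset of $(0,\infty)$, and write $|\mathbf v|=\ell\sqrt N$. For any $C_0$ we can choose $\ell_1$ and $\ell_2$ such that the following holds outside probability $e^{-C_0N}$. Whenever $T(\boldsymbol\sigma)\ge\alpha$, there is a dual vector with
$$\mathcal D(\mathbf v)\ge\alpha,\qquad|\Xi^T\mathbf v|\le\sqrt N,\qquad\ell_1\le\ell\le\ell_2 .$$

Small $\ell$ is excluded because $W\to0$ uniformly as $\ell\to0$. Suppose that the optimal vector has $\ell>\ell_2$, or that the cell is empty, in which case some nonzero dual vector has $\Xi^T\mathbf v=0$. Rescale it to $\ell=\ell_2$, so that $\mathcal D\ge W-1$. If at least $\delta N$ of its entries exceed $\delta\ell_2$ in modulus, then $W\ge\alpha+1$ for large $\ell_2$.

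Otherwise $\mathbf v/\ell_2$ is within $C\delta\sqrt N$ of a net of at most $C^N$ sparse vectors. We may assume $\|G\|\le K$, at the cost of a probability $e^{-cK^2N}$. Let $G'$ be $G$ restricted to $\mathbf e^\perp$. For $\ell_2\ge1/\delta$, some net vector must satisfy $|G'^T\mathbf v_0|\le CK\delta\sqrt N$. This has probability at most $(CK\delta)^{N-1}$, which proves the claim.

The condition $|\Xi^T\mathbf v|\le\sqrt N$ also forces $|\mathbf 1\cdot\mathbf v|\le C\sqrt N$. Rescaling $\mathbf v$ slightly, we may take $\ell$ from a finite grid. For any $a$ and $b$, the event $T(\boldsymbol\sigma)\ge\alpha$ then implies, for some grid value $\ell$,
$$X:=\min_{|\mathbf v|=\ell\sqrt N}\Big[\sum_\mu w(v_\mu/a)+\frac ba\mathbf 1\cdot\mathbf v+\sqrt N|G'^T\mathbf v|\Big]\le N\big[\tfrac12\ln(1+a^2)-\alpha+\epsilon\big].$$

Let $\zeta$, $\mathbf z\in\mathbb R^p$ and $\mathbf z'\in\mathbb R^{N-1}$ be independent standard Gaussians. Gordon's inequality [14] states that $X+\ell\sqrt N\zeta$ is stochastically larger than the same minimum with $\sqrt N|G'^T\mathbf v|$ replaced by $\ell\sqrt N|\mathbf z'|-\mathbf z\cdot\mathbf v$. Add and subtract $\mathbf v^2/2a^2$, drop the constraint on the norm, and use (1). For $n\ge0$ we obtain
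$$\frac1N\ln\mathbb Ee^{-nX}\le\gamma\sum_\sigma\pi_\sigma\ln\psi_\sigma+\frac{n\ell^2}{2a^2}-\frac{n^2\ell^2}2+\max_{r>0}\Big[\ln r+\frac{1-r^2}2-n\ell r\Big]+o(1).$$

Given $\ell$ and $n$, there is a unique $a$ with $aL=\ell$. For this choice the maximum is at $r=a/L$, and the last three terms sum to $\frac12\ln(1-na^2)$. Define
$$\Psi(\ell,n)=\min_b\Phi(a,n,b)-n\alpha,\qquad B(\alpha)=\max_{\ell_1\le\ell\le\ell_2}\ \min_{n\ge0}\Psi(\ell,n).$$

By domination, $\Psi\ge(cn-2)\ln L-n\alpha-C$. This tends to infinity with $n$, uniformly in $\ell_1\le\ell\le\ell_2$, so $B$ is continuous. Enlarging the interval of $\ell$ can only increase $B$, so we may assume $C_0>-B$. Markov's inequality and Lemma 2 now give
$$\limsup_{N\to\infty}\frac1N\ln\mathbb E\#\{\boldsymbol\sigma:\alpha(\boldsymbol\sigma)\ge\alpha\}\le f_{tot}+B(\alpha).\tag{10}$$

### B. Existence of a saddle point

Let $\alpha>\alpha_0$. For $n>0$, $\Phi$ is strictly convex and coercive in $b$, and its minimum satisfies $\langle\lambda\rangle=0$. Differentiating and using (5), we find
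$$\ell\,\partial_\ell\Psi=\frac{n(1+n)L^2}{2+\omega}(\bar Q-Q),\qquad\partial_n\Psi=A-\alpha+\Big[\frac12+\frac{(1+n)L^2}{2+\omega}\Big](\bar Q-Q).$$
The critical points of $\Psi$ are therefore the solutions of (4).

We use a mountain pass argument [18] on the rectangle $[\ell_1,\ell_2]\times[0,n_2]$, where $n_2$ is so large that $\Psi>0$ on the top side. Let $B^*$ be the supremum, over paths from bottom to top, of the minimum of $\Psi$ along the path. Vertical paths show that $B\le B^*$. We have $\Psi(\ell,0)=0$, and $\alpha>\alpha_0$ makes $\Psi$ uniformly negative on a line of small constant $n$. Hence $B^*<0$.

On the left side $Q\le\ell_1$, while $\bar Q\ge c$ by domination. So $\partial_\ell\Psi>0$ there if $\ell_1$ is small.

On the right side, suppose that $\partial_n\Psi=0$ and $\bar Q\ge Q$. Then $A\le\alpha$, which bounds $a$ and, by domination, also $L$. This is impossible for large $\ell_2$. So at each point of the right side, either $\partial_n\Psi\ne0$ or $\partial_\ell\Psi<0$.

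If there were no critical point at level $B^*$, every point near this level would have a direction of ascent that does not leave the rectangle. A partition of unity combines these directions into a smooth flow, which we cut off away from the level. This flow lifts an almost optimal path above $B^*$, a contradiction. Thus (4) has a solution with $n>0$ and $F=f_{tot}+B^*\ge f_{tot}+B(\alpha)$.

### C. Lower bound

Fix any solution of (4) with $n\ge0$, and put $\kappa=1-Q$. For $\mathbf J\in\mathbb R^N$ let $\bar{\mathbf h}=G\mathbf J$ and $\mathbf h=\bar{\mathbf h}+b\mathbf 1$. Each $h_\mu$ determines $\sigma_\mu$, $x_\mu$, $\lambda_\mu$, $\eta_\mu$ and $y_\mu=\lambda_\mu-\bar h_\mu$.

Call $\mathbf J$ *admissible* if $\boldsymbol\sigma$ has the prescribed bias and the empirical law of $(\sigma_\mu,y_\mu)$ is within quadratic Wasserstein distance $\delta$ of the law defining $\langle\cdot\rangle$. Let $U$ be the uniform probability density on the unit ball of $\mathbb R^N$. We count approximate solutions of the TAP equations by
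$$Z=e^{-NQ}\int_{\text{admissible}}d\mathbf J\;U(\boldsymbol\Delta)\prod_\mu(1-\eta_\mu)^{-1},\qquad\boldsymbol\Delta=G^T\boldsymbol\lambda-\kappa\mathbf J .$$

Below, $o(1)$ refers to $N\to\infty$ followed by $\delta\to0$. On the support of the integrand, (4), (5) and $|\mathbf J\cdot\boldsymbol\Delta|\le|\mathbf J|$ give, up to $o(1)N$,
$$\boldsymbol\lambda^2=NL^2,\qquad\boldsymbol\lambda\cdot\bar{\mathbf h}=\sum\eta_\mu=NQ,\qquad\mathbf 1\cdot\boldsymbol\lambda=0,\qquad\mathbf J^2=Na^2.\tag{11}$$

Let $\mathcal G$ be the event that Lemma 1 holds and $\|G\|\le K$. For fixed $\boldsymbol\sigma$, the map $\mathbf J\mapsto\boldsymbol\Delta$ is the gradient of a strictly concave function on a convex set. It is therefore injective, with Jacobian $\det(\kappa+G^TDG)$. By Lemma 1, on $\mathcal G$ each $\boldsymbol\sigma$ contributes at most $e^{\epsilon N}$ to $Z$.

If $\boldsymbol\sigma$ contributes at all, multiply the positive entries of $a\boldsymbol\lambda$ by a factor $1+o(1)$ so that the entries sum to zero. The resulting dual vector satisfies
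$$\mathbf 1\cdot\mathbf v=0,\qquad|\mathbf v|\le C\sqrt N,\qquad W(\mathbf v)-|G^T\mathbf v|/\sqrt N\ge\alpha-o(1).\tag{12}$$
Indeed, $\bar Q=Q$ makes $a$ the minimizer in (9) in the limit, so the last expression tends to $\frac12\ln(1+a^2)-\gamma\langle w\rangle-Q=A$. Since $\Xi^T\mathbf v=G^T\mathbf v$, we conclude that $T(\boldsymbol\sigma)\ge\alpha-o(1)$.

To calculate $\mathbb EZ$, condition on $G\mathbf J$. The component of $\boldsymbol\Delta$ along $\mathbf J$ is then $(\boldsymbol\lambda\cdot\bar{\mathbf h}-\kappa\mathbf J^2)/|\mathbf J|$, which is $O(1/N)$ on a shell of width $1/N$. The other components are independent centred Gaussians of variance $L^2+o(1)$. The product in $Z$ converts $d\bar{\mathbf h}$ into $d\mathbf y$. Thus, up to a factor $e^{o(1)N}$,
$$\mathbb EZ=e^{-NQ}(2\pi ea^2)^{N/2}(2\pi L^2)^{-N/2}\sum_{\boldsymbol\sigma}\int_{\text{admissible}}\frac{d\mathbf y}{(2\pi a^2)^{p/2}}\,e^{-\bar{\mathbf h}^2/2a^2}.\tag{13}$$
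By (11), $\bar{\mathbf h}^2=\mathbf y^2-NL^2+2NQ$. Insert $\prod_\mu e^{n\phi(x_\mu)}/\psi_{\sigma_\mu}$, which is constant to this accuracy, and apply the law of large numbers. Comparison with (6) gives $\mathbb EZ=e^{N(F+o(1))}$.

We always have $Z\le e^{CN\ln N}$, because $1/(1-\eta)\le C(1+x^2)$. On the event of Lemma 1 we have $Z\le e^{CN}$. For large $K$, restricting to $\mathcal G$ therefore does not change the exponent of $\mathbb EZ$.

Lemma 2 and (10) now show that every solution has $F\le f_{tot}+B(\alpha)$. By part B this bound is attained for $\alpha>\alpha_0$. Since the minimum over $n$ then lies at $n>0$, $B$ is strictly decreasing. The cells with $\alpha(\boldsymbol\sigma)>\alpha+\epsilon$, including the empty ones, are thus exponentially fewer, and $f_{av}=f_{tot}+B$. The solution with $n=0$ gives $B(\alpha_0)=0$. This proves Theorem 1.

## V. Calculation of the typical spectrum

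Markov's inequality gives the upper bound $f_{av}$ for the typical number. For the lower bound we estimate $\mathbb EZ^21_{\mathcal G}$ at a regular solution of largest value. Mark the second copy by primes. Let $\rho$ be the cosine of the angle between $\mathbf J$ and $\mathbf J'$, and $t$ that between $\boldsymbol\lambda$ and $\boldsymbol\lambda'$.

**Close pairs.** If $|t|$ is near 1, then $\boldsymbol\lambda'$ is close to $\pm\boldsymbol\lambda$. If $|\rho|$ is near 1, then on $\mathcal G$ the vector $\mathbf h'$ is close to $\mathbf h$ or to $2b\mathbf 1-\mathbf h$. The limiting laws of these entries have no atom at zero. Hence there is $\delta_1>0$ such that $\max(|t|,|\rho|)>1-\delta_1$ leaves at most $e^{\epsilon N}$ choices of $\boldsymbol\sigma'$ for given $\mathbf J$. These pairs contribute at most $e^{2\epsilon N}\mathbb EZ$.

**Remaining pairs.** Divide the range of $(t,\rho)$ into small boxes. In each box put
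$$k=(1-t^2)^{-1/2},\qquad j=(1-\rho^2)^{-1/2},\qquad r=k/j\le k,$$
$$\tilde{\boldsymbol\lambda}=k(\boldsymbol\lambda'-t\boldsymbol\lambda),\qquad\tilde{\mathbf h}=j(\bar{\mathbf h}'-\rho\bar{\mathbf h}),\qquad\tilde{\mathbf y}=\tilde{\boldsymbol\lambda}-\tilde{\mathbf h}.$$
The conditions $|\boldsymbol\Delta|,|\boldsymbol\Delta'|\le1$ force $\boldsymbol\lambda\cdot\bar{\mathbf h}'$ and $\boldsymbol\lambda'\cdot\bar{\mathbf h}$ to equal $NQ\rho$ up to $o(1)N$. To the same accuracy,
$$\tilde{\boldsymbol\lambda}^2=NL^2,\qquad\tilde{\boldsymbol\lambda}\cdot\tilde{\mathbf h}=NQr,\qquad\boldsymbol\lambda\cdot\tilde{\mathbf y}=0.\tag{14}$$

Condition on $G\mathbf J$ and $G\mathbf J'$. Bound the density of the components of $(\boldsymbol\Delta,\boldsymbol\Delta')$ orthogonal to $\mathbf J$ and $\mathbf J'$ by its maximum. The two remaining directions cost only a power of $N$. Compared with (13), the second copy acquires the following factors:

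- $j^{-N}$ from the volume available to $\mathbf J'$;
- $j^{p}$ from the conditional density of $G\mathbf J'$, whose exponent is $-\tilde{\mathbf h}^2/2a^2$;
- $k^N$ from the density of $\boldsymbol\Delta'$;
- at most $k^{-NQ}j^{-(p-NQ)}$ from the substitution $\mathbf y'\to\tilde{\mathbf y}$, since $d\tilde y/dy'=k\eta'+j(1-\eta')\ge k^{\eta'}j^{1-\eta'}$.

Their product is $r^{N(1-Q)}$. Moreover $\tilde{\mathbf h}^2=\tilde{\mathbf y}^2-NL^2+2NQr$ by (14). The prefactor of the Gaussian integral over $\tilde{\mathbf y}$ therefore differs from the one over $\mathbf y$ in (13) by $\exp N(1-Q)(\ln r+1-r)$.

To bound this integral, set $s_\mu=kt\lambda_\mu$ and
$$\Omega_\mu=\phi\big(\sigma'_\mu(\tilde y_\mu+s_\mu-b)\big)-s_\mu\tilde y_\mu-\tfrac12s_\mu^2 .$$
Use $k|\lambda'_\mu|$ as a trial value in the second formula of (1). With (11) and (14) this gives
$$\frac1N\sum_\mu\Omega_\mu\ge\tfrac12L^2-Qr-\gamma\langle w(k\lambda)\rangle-o(1)=\gamma\langle\phi\rangle-Q(r-1)+\gamma\langle w(\lambda)-w(k\lambda)\rangle-o(1).$$
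From $\phi=x^2/2+\ln\mathcal E+\text{const}$ we also have the identity
$$\sum_{\sigma'_\mu}\frac{\pi_{\sigma'_\mu}}{\psi_{\sigma'_\mu}}\int\frac{d\tilde y_\mu}{\sqrt{2\pi a^2}}\,e^{-\tilde y_\mu^2/2a^2+n\Omega_\mu}=e^{-nbs_\mu}\,\mathcal R(s_\mu).$$

Apply the exponential Markov inequality, and note that $\sum s_\mu=o(1)N$. The second copy then contributes at most $e^{N(F+\Sigma+o(1))}$, where
$$\Sigma=\gamma\langle\ln\mathcal R(kt\lambda)\rangle-n\gamma\langle w(\lambda)-w(k\lambda)\rangle+\big[(1-Q)(\ln r+1-r)+nQ(r-1)\big].$$
The last bracket equals $nQ\ln r+(1-Q-nQ)(\ln r+1-r)$, which is at most $nQ\ln r$. It is increasing up to its maximum at $r=1+\omega$. For $r\le k$ it is therefore at most $nQ\ln\min(k,1+\omega)$. Since $k^2=1+(kt)^2$, condition (7) gives $\Sigma\le0$.

**Conclusion.** As $F\ge0$, we obtain $\mathbb EZ^21_{\mathcal G}\le e^{N(2F+O(\epsilon))}$. By the Paley–Zygmund inequality, with probability at least $e^{-O(\epsilon)N}$ there are $e^{N(F-O(\epsilon))}$ sequences with a vector satisfying (12).

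Gaussian concentration places $G$, with probability tending to one, within Frobenius distance $O(\sqrt\epsilon)$ of this event. Such a perturbation changes the last expression in (12) by $O(\sqrt\epsilon)$. By Lemma 2 these sequences typically have $\alpha(\boldsymbol\sigma)\ge\alpha-O(\sqrt\epsilon)$. Because $f_{av}$ is strictly decreasing, almost all of them lie in any prescribed window around $\alpha$ once $\epsilon$ is small. Hence $f(\alpha)=f_{av}(\alpha)$.

## VI. Discussion

We now establish regularity in cases (a)–(c). Constants may depend on $m'$ and on a lower bound for $\gamma$. Domination and (4), (5) give
$$L\ge c,\qquad|\beta|\le CL,\qquad\alpha\le C\ln(2+L),$$
and $|\lambda|\ge L$ with probability at least $c$.

Since $\eta$ increases with $|\lambda|$, we have $\gamma\langle w(\lambda)-w(k\lambda)\rangle\ge Q\ln k$. The right side of (7) is therefore non-negative. We also use
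$$\langle w(\lambda)-w(k\lambda)\rangle\ge\langle\ln(1+k|\lambda|)\rangle-C\ln(2+L).\tag{15}$$

### A. Solutions with small $\omega$

*There is $\omega_*>0$ such that all solutions with $\omega\le\omega_*$ are regular.*

First, $\Phi\ge-\omega/2$ and $n\ln(2+L)\le C\omega$. Thus $F\ge f_{tot}-C\omega>0$.

Put $\mathcal M(y)=\mathbb E\,\mathcal E(Lz+y)^n$. By (3),
$$\mathcal R(s)=\sum_\sigma\pi_\sigma e^{\Lambda_\sigma(s)},\qquad\Lambda_\sigma(s)=\ln\frac{\mathcal M(\sigma s-\sigma\beta)}{\mathcal M(-\sigma\beta)}.$$
Let $\langle\cdot\rangle_y$ be the normalized average defined by the integrand of $\mathcal M(y)$. The variance inequality of [17] gives
$$(\ln\mathcal M)''=-n\langle1-\eta\rangle_y+n^2\,\mathrm{Var}_y(\mathcal E-x)\le-n(1-\omega)\langle1-\eta\rangle_y .$$

We have $|\ln\mathcal E|\le C(1+x^2)$. So for $y\le CL$ the event $x\le0$ has probability at least $c$, and $(\ln\mathcal M)''\le-cn$. Both functions $\Lambda_\sigma$ are thus concave, with $|\Lambda_\sigma'(0)|\le CnL$. The one with $\sigma s<0$ lies at least $cns^2$ below its tangent at zero.

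Hoeffding's lemma now yields, with a constant $\vartheta$,
$$\ln\mathcal R(s)\le\vartheta s+C\omega ns^2-c\min(ns^2,1).$$
Indeed, for $\omega ns^2\le1$ the suppressed term has relative weight at least $c$. For larger $s$ the last term can be absorbed in the second. Replace $s$ by $s\lambda$ and average, using $\langle\lambda\rangle=0$. The left side of (7) is then at most $C\omega^2s^2-c\min(\omega s^2,1)$. For small $\omega$ this proves (7) when $\omega s^2\le1$.

For larger $s$, Jensen's inequality gives $\Lambda_\sigma(s)\le C\omega+n\ln(1+|s|)$. The suppressed term satisfies $\Lambda_\sigma(s)\le C\omega-cns^2$. Hence
$$\ln\mathcal R(s)\le C\omega+n\ln(1+|s|)-c\min(ns^2,1).$$
When $\omega s^2\ge1$, averaging and (15) show that the left side of (7) exceeds the right side by at most $C\omega-c$. This is negative for small $\omega$.

### B. Just beyond the maximum

Let $\mathcal K$ be the relative entropy of the law of $y$ given $\sigma$ with respect to that of $az$, averaged over $\sigma$. With $r=(1+\omega)^{-1/2}$, equation (6) reads $F-f_{tot}=-\gamma\mathcal K+\omega/2+\ln r$.

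The map $y\mapsto\hat y=y-(1-r)\lambda$ has derivative at least $r^\eta$. By (5),
$$\gamma\langle\hat y^2-y^2\rangle/2a^2=(1-r)(1-Q)-\omega/2 .$$
The relative entropy of $\hat y$ is non-negative, and therefore
$$F-f_{tot}\le(1-Q)(\ln r+1-r).$$
Now $1-Q\ge e^{-2\alpha}$ by (4), and the largest value tends to $f_{tot}$ as $\alpha\downarrow\alpha_0$. Hence $\omega\to0$, which proves (a).

### C. Loads close to the capacity

The function $\mathcal E(LX)^ne^{\omega X_-^2/2}$ is increasing in $X$, because $(\ln\mathcal E)'>\max(0,-x)$. Also $|\lambda|\ge x_+$. With $X_\sigma=z-\sigma\beta/L$, equations (3) and (5) give
$$\frac1\gamma=\frac{\langle\lambda^2\rangle}{L^2}\ge\sum_\sigma\pi_\sigma\frac{\mathbb E(X_\sigma)_+^2}{\mathbb E\,e^{-\omega(X_\sigma)_-^2/2}}.\tag{16}$$
If $\omega\ge\omega_*$, the denominators are at most $1-c$, so that $\gamma\le(1-c)\gamma_c$. Above this load all solutions have $\omega<\omega_*$. They are regular, and $F\ge f_{tot}-C\omega_*>0$. This proves (b).

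### D. Very small cells at zero output bias

Let $m'=0$, so that $b=0$, and let $1<\gamma<2$. Inequality (16) gives $(1+\omega)^{-1/2}\ge\gamma-1$, so $\omega$ is bounded. As $\alpha\to\infty$ we thus have $L\to\infty$ and $n\ln L\to0$.

Moreover $c\le\mathcal E(x)e^{x_-^2/2}\le2+|x|$. Hence $\mathcal E(LX)^n$ may be replaced by $e^{-\omega X_-^2/2}$ in the limit, and (16) becomes an equality. It follows that $(1+\omega)^{-1/2}\to\gamma-1$, and (2) gives
$$F\to\gamma\ln\gamma-(\gamma-1)\ln(\gamma-1)>0 .$$

In the same way,
$$\mathcal R(LY)\to\frac{1+(\gamma-1)e^{-\gamma(2-\gamma)Y^2/2}}{\gamma}.$$
Since these are Gaussian convolutions, two derivatives converge uniformly for $|Y|\le1$. For $|Y|\ge1$, the bound on $\mathcal E$ shows that $\mathcal R(LY)/(1+|Y|)^n$ is at most the limit plus $o(1)$, uniformly. As $\mathcal R$ is even,
$$\ln\mathcal R(LY)\le-c\min(Y^2,1)+n\ln(1+|Y|)\,1_{|Y|\ge1}.$$
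For $|s|\le1$ the left side of (7) is at most $(n-c)s^2\le0$. For $|s|\ge1$, (15) shows that it exceeds the right side by at most $o(1)-c$. This proves (c) and completes the proof of Theorem 2.

### E. Shape of the spectrum

In cases (b) and (c) the typical spectrum decreases strictly to a positive limit, so it is not concave. Exponentially many non-empty cells exist at every large $\alpha$. Therefore
$$N^{-1}\ln\sum_{P(\boldsymbol\sigma)>0}P(\boldsymbol\sigma)^q\to\infty$$
in probability for every $q<0$. The divergence found in [5] thus persists when the empty cells are removed. It reflects the flat concave hull of $f$, while the saddle point equations still determine $f$ itself.

The plateau in (c) is the exponent of $\binom pN$, which is also that of Cover's number of non-realizable output sequences [1]. The spectrum does not depend on the value of $m\ne0$. For $m'=0$ we have $b=0$, and the proofs also cover the unbiased inputs of [4,5].

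## VII. Summary

We have extended the cell spectrum of the perceptron with biased patterns beyond its maximum. The average number of small cells is given by (4) for every output bias, every load below the capacity and every cell size. The typical number is given by the same equations whenever the explicit condition (7) and $F\ge0$ hold. We verified this just beyond the maximum, along the whole decreasing part for loads near the capacity, and in the far tail for $m'=0$ and $1<\gamma<2$.

Where these conditions fail, we obtain only an upper bound on the typical spectrum, and we have not computed $\gamma_*$. The proofs use Gaussian patterns, so the corresponding statements for binary patterns remain open.

## References

[1] T. M. Cover, IEEE Trans. Electron. Comput. **14**, 326 (1965).

[2] E. Gardner, J. Phys. A **21**, 257 (1988).

[3] R. Monasson and D. O'Kane, Europhys. Lett. **27**, 85 (1994).

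[4] A. Engel and M. Weigt, *Multifractal analysis of the coupling space of feed-forward neural networks*, cond-mat/9512176.

[5] M. Weigt and A. Engel, *Multifractality and percolation in the coupling space of perceptrons*, cond-mat/9608092.

[6] J. Berg and A. Engel, *A multifractal phase-space analysis of perceptrons with biased patterns*, cond-mat/9710154.

[7] M. Stojnic, *Another look at the Gardner problem*, arXiv:1306.3979.

[8] M. Shcherbina and B. Tirozzi, Commun. Math. Phys. **234**, 383 (2003).

[9] OpenAI, *The free energy of the spherical random perceptron*, preprint (2026).

[10] A. Y. Chen and A. El Alaoui, *How abundant are good interpolators?*, arXiv:2606.06469.

[11] S. Nakamura and H. Tsuji, *The Gaussian correlation inequality for centered convex sets and the case of equality*, arXiv:2504.04337.

[12] E. Milman, *Gaussian correlation via inverse Brascamp–Lieb*, arXiv:2501.11018.

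[13] E. Subag, *Free energy landscapes in spherical spin glasses*, arXiv:1804.10576.

[14] Y. Gordon, Israel J. Math. **50**, 265 (1985).

[15] M. Stojnic, *Negative spherical perceptron*, arXiv:1306.3980.

[16] M. R. Sampford, Ann. Math. Statist. **24**, 130 (1953).

[17] H. J. Brascamp and E. H. Lieb, J. Funct. Anal. **22**, 366 (1976).

[18] A. Ambrosetti and P. H. Rabinowitz, J. Funct. Anal. **14**, 349 (1973).
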